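\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\roman*),wide}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}

\title{The Additive Cost of Load Comparison Errors\\ in Power-of-$d$ Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ parallel exponential servers at load $\lambda<1$. Each job samples $d\ge2$ servers, and an adversary may send it to any sampled server whose queue exceeds the shortest sampled queue by at most $g$. For $d=2$ and errors made with a fixed probability $\epsilon$, Bhambay, Mukhopadhyay and Vasantam bounded the mean response time by $(g+1+o(1))\log_2\frac1{1-\lambda}$, letting first $n\to\infty$ and then $\lambda\to1$. We show that the cost of the errors is additive. For every $n$, $\lambda$ and $g$, and every state-dependent adversary, the mean response time is
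\[
\frac{1}{n(1-\lambda)}+\log_d\min\Big\{n,\frac1{1-\lambda}\Big\}+O(g+1),
\]
with an implied constant depending only on $d$. Load-independent errors of probability $\epsilon<1/d$ change the base of the logarithm to $d(1-\epsilon)$. We then find the additive cost exactly, to first order in $g$, in the two-choice mean-field model. It is $(\gamma(\epsilon)+o(1))g$ for an explicit function $\gamma$, which is discontinuous at $\epsilon=1/2$ and $\epsilon=1$ and is not monotone. Thus more frequent errors can reduce the mean response time.
\end{abstract}

\section{Introduction}

A dispatcher in a large server farm can rarely inspect every queue before it places a job. The \emph{Power-of-$d$} or Po$d$ scheme inspects $d$ random servers and picks the shortest of their queues. In a large system with load $\lambda$ close to one, this lowers the mean response time from $1/(1-\lambda)$, its value under random routing, to about $\log_d\frac1{1-\lambda}$ \cite{Mitz,VDK}.

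Reported queue lengths may be stale or falsified, so the dispatcher may pick the wrong server. Bhambay, Mukhopadhyay and Vasantam \cite{BMV} modelled this by the Po2-$(g,\epsilon)$ scheme, in which a comparison between queues that differ by at most $g$ is reversed with probability $\epsilon$. They proved that the mean response time $T_\infty$ in the mean-field limit satisfies
\begin{equation}\label{eq:old}
\limsup_{\lambda\to1}\frac{T_\infty}{\ln(1/(1-\lambda))}\le\frac{g+1}{\ln2}.
\end{equation}
Hence the response time stays logarithmic. However, \eqref{eq:old} allows the errors to multiply it by $g+1$. It also gives no information when $\lambda$ or $g$ varies with the number $n$ of servers. For finite $n$, the bound in \cite{BMV} is $(1+g\ind{\epsilon>1/2})/(1-\lambda)$, and the effect of letting $g$ depend on $n$ is posed there as an open direction.

{\bf Our Contributions}: Our first result determines the mean response time of the finite system up to an additive $O(g+1)$, uniformly in $n$, $\lambda$ and $g$. It holds for every fixed $d\ge2$, and the errors may be chosen by an adversary who sees all the queues. In particular, the ratio in \eqref{eq:old} converges to $1/\ln2$ for all $g$ and $\epsilon$, as it does without errors. The same result covers load-independent errors.

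Our second result identifies the additive term for the Po2-$(g,\epsilon)$ scheme in the mean-field limit. When $g$ is large and the traffic is heavy, the queue-length distribution takes one of four shapes on the scale $g$, according to the value of $\epsilon$. The shape determines the coefficient of $g$ in the response time. This coefficient is positive for every $\epsilon>0$, so the error term in the first result has the right order.

Two difficulties have to be overcome. First, a general adversary need not have a mean-field limit, and a potential function with exponent of order $1/g$ leads, by itself, to a multiplicative loss in $g$. We use such a potential only to show that few servers lie far below the average. A server that does lie there wins almost every comparison, and this gives the exact decay rate of the lower tail. Second, the fixed point of the Po2-$(g,\epsilon)$ scheme cannot be computed recursively. We find its shape by playing the balance equation at the median against an inequality for the parity of the queue length counted in blocks of size $g$.

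\subsection{Related Works}

The closest work is \cite{BMV}, together with its journal version \cite{BMV2}, which extends the error models and the large-system analysis to $d$ samples. Our quantitative comparisons refer to the statements in \cite{BMV}. From that paper we use the existence of the fixed point, the convergence to it, and the quadratic drift argument for stability.

Our adversary is a queueing version of the one studied by Los and Sauerwald \cite{LS} for balls and bins. They proved, among other results, that the gap between the maximum and the average load is $O(g+\log n)$, improving a bound $O(g\log(ng))$ of Nadiradze \cite{Nad}. An additive dependence on $g$ is therefore known in the static setting, where there are no departures. Our spread function is a logarithmic variant of the exponential potentials of Peres, Talwar and Wieder \cite{PTW}, which are also central to \cite{LS}.

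For error-free Po$d$ with fixed $d$, several joint limits in $n$ and $\lambda$ are understood. Eschenfeldt and Gamarnik \cite{EG} proved a stationary lower bound on queue lengths. Ying \cite{Ying} and Hairi, Liu and Ying \cite{HLY} justified the two-choice mean-field approximation when $1-\lambda$ is of order $n^{-a}$ with $a$ small. Hurtado-Lange and Maguluri \cite{HM} obtained an exponential limit for $a$ large. Recently, Kalimulina \cite{Kal} found the limit law of the average queue length, centred at $\log_dn$, for $a=1$. These results give finer information than ours within their regimes. Our estimate holds across all regimes and allows errors. The test functions in our lower bound are of the kind used in \cite{Kal}.

Finally, the decomposition in Theorem~\ref{thm:finite}(i) is an instance of a classical principle \cite{FC,SGH}. Bounding the congestion seen by idle servers is also the key step in the drift method of Eryilmaz and Srikant \cite{ES}. Our contribution is the sharp estimate of this quantity.

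\section{System Model}

There are $n\ge d\ge2$ servers, each with an unlimited first-come-first-served queue. Arrivals form a Poisson process of rate $n\lambda$, where $0<\lambda<1$, and service times are independent exponentials of mean one. Each arrival samples servers $I_1,\dots,I_d$ uniformly, either with or without replacement, and joins one of them, denoted by $J$. The law of $J$ may depend on the sample and on the current queue-length vector $q\in\Z_+^n$.

\subsection{Load-Dependent and Load-Independent Error Models}

These are the models of \cite{BMV,BMV2}. An error sends the job to a longest sampled queue; otherwise the job joins a shortest one. In the Po$d$-$(g,\epsilon)$ scheme, an error has probability $\epsilon$ if the sampled lengths differ by at most $g$, and probability zero if they do not. In the Po$d$-$\epsilon$ scheme, an error always has probability $\epsilon$.

\subsection{Adversarial Error Model}

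Let $g\ge0$ be an integer and let $0\le\eta<1/d$. We call a scheme \emph{$(g,\eta)$-accurate} if, for every state and every sample,
\[
\Pb\big(q_J\le\min_l q_{I_l}+g \,\big|\, q,I_1,\dots,I_d\big)\ge1-\eta .
\]
The Po$d$-$(g,\epsilon)$ scheme is $(g,0)$-accurate for every $\epsilon\in[0,1]$. The Po$d$-$\epsilon$ scheme is $(0,\epsilon)$-accurate for $\epsilon<1/d$.

\subsection{System State and Notations}

We write $S=\sum_iq_i$ for the number of jobs and $m=S/n$ for the average queue length. The fraction of servers with fewer than $k$ jobs is $u_k$, and $u=u_1$ is the idle fraction. Functions of the state are averaged under the stationary law unless stated otherwise. By Little's law, the mean response time is $T_n=\E m/\lambda$. We set
\[
\delta=1-\lambda,\qquad b=d(1-\eta)>1,\qquad N=\min\{n,1/\delta\},\qquad L=\log_bN .
\]
Our lower bound uses the condition
\begin{equation}\label{eq:limited}
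\Pb(q_J<k\mid q)\le b\,u_k\qquad\text{for all $q$ and $k$.}
\end{equation}
For $\eta=0$ it holds for every scheme, by the union bound. It also holds for Po$d$-$\epsilon$ with $\eta=\epsilon<1/d$: if $j$ of the $d$ samples have length below $k$, the job joins one of them with probability at most $(1-\epsilon)j$.

For the Po2-$(g,\epsilon)$ scheme we use the following result \cite[Theorem 2(ii)]{BMV}. There is a unique random variable $X$ on $\Z_+$, up to its law, which has finite mean and for which $p_k=\Pb(X=k)$ and $x_k=\Pb(X\ge k)$ satisfy
\begin{equation}\label{eq:fp}
\begin{gathered}
p_0=\delta,\qquad p_{k+1}=\lambda r_kp_k\quad(k\ge0),\\
r_k=2\epsilon(x_{k+g+1}+x_{k-g})+(1-2\epsilon)(x_k+x_{k+1}).
\end{gathered}
\end{equation}
Moreover, the stationary fraction of servers with at least $k$ jobs converges in probability to $x_k$ as $n\to\infty$. The mean-field response time is $T_\infty=\E X/\lambda$.

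\section{Main Results and Insights}

We begin with the finite system.

\begin{thm}[Uniform Bounds]\label{thm:finite}
Fix $d\ge2$ and $0\le\eta<1/d$. There is a constant $C=C(d,\eta)$ such that the following statements hold for all $n\ge d$, $\lambda\in(0,1)$, $g\ge0$, and all $(g,\eta)$-accurate schemes.
\begin{parts}
\item (Stability and Decomposition): There is a unique stationary law. Under it, $m$ is distributed as $G/n+Y$, where $G$ and $Y$ are independent, $\Pb(G=j)=\delta\lambda^j$ for $j\ge0$, and $Y$ has the law of $m$ given that a uniformly chosen server is idle.
\item (Upper Bound): We have $\E(Y-L)^+\le C(g+1)$ and
\[
T_n\le\frac1{n(1-\lambda)}+\log_b\min\Big\{n,\frac1{1-\lambda}\Big\}+C(g+1).
\]
\item (Lower Bound): If \eqref{eq:limited} holds, in particular if $\eta=0$, then $\E Y\ge L-C$ and
\[
T_n\ge\frac1{n(1-\lambda)}+\log_b\min\Big\{n,\frac1{1-\lambda}\Big\}-C .
\]
\end{parts}
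\end{thm}

The first term is the response time of a single server of rate $n$. The second is the cost of sampling, and the errors within the window $g$ affect only the third. For example, if $\eta=0$ and $1-\lambda=n^{-a}$ with $a>0$, then
\[
T_n=n^{a-1}+\min\{a,1\}\log_dn+O(g+1).
\]
So a window $g=g(n)=o(\log n)$ has no first-order effect in any of these regimes. For Po2-$\epsilon$ with $\epsilon<1/2$, the base is $b=2-2\epsilon$. This turns the heavy-traffic constant $1/\ln(2-2\epsilon)$ of \cite{BMV} into a finite-$n$ formula with bounded error. Parts (ii) and (iii) together also give $\E|Y-L|=O(g+1)$, so the approximation applies to the law of $m$ as well as to its mean.

The next theorem describes the mean-field limit.

\begin{thm}[Po2-$(g,\epsilon)$]\label{thm:mf}
\leavevmode
\begin{parts}
\item (Heavy-Traffic Limit): There is an absolute constant $C$ such that, for all $g$, $\epsilon$ and $\lambda$,
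\[
-3\le T_\infty-\log_2\frac1{1-\lambda}\le C(g+1).
\]
In particular, the ratio in \eqref{eq:old} converges to $1/\ln2$.
\item (Shape of the Fixed Point): Fix $\epsilon\in[0,1]$ and let $g\to\infty$, with any $\lambda=\lambda(g)\in[1-2^{-g},1)$. Then $(X-\E X)/g$ converges in law to $\zeta-\E\zeta$, where $\zeta$ is given in the table below.
\item (Exact Cost of Errors): In the same limit,
\[
T_\infty=\log_2\frac1{1-\lambda}+\big(\gamma(\epsilon)+o(1)\big)g .
\]
\end{parts}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
\epsilon&\text{law of }\zeta&\gamma(\epsilon)\\\hline
0\le\epsilon<\frac12&\text{unit mass at }0&-\log_2(1-\epsilon)\\
\epsilon=\frac12&\text{uniform on }[0,1]&\frac1{\ln2}-\frac12\\
\frac12<\epsilon<1&\text{mass $\frac12$ at each of $0$ and $1$}&\frac12-\log_2(1-\frac\epsilon2)\\
\epsilon=1&\text{uniform on }[0,2]&\frac1{\ln2}
\end{array}
\]
\end{thm}

Fatou's lemma gives $\liminf_nT_n\ge T_\infty$. Part (iii) therefore shows that $C(g+1)$ in Theorem~\ref{thm:finite} cannot be replaced by $o(g)$.

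The shapes have a simple interpretation. For $\epsilon<1/2$ all comparisons favour the shorter queue, and the servers form one cluster. For $1/2<\epsilon<1$, close queue lengths drift apart while distant ones drift together, and the servers split into two equal groups at distance about $g$.

The limit of $\gamma$ from the left at $1/2$ is $1$, its value there is about $0.943$, and its limit from the right is about $0.915$. At $\epsilon=1$ it drops from $3/2$ to about $1.443$. For instance, $\gamma(0.49)>0.97$ and $\gamma(0.51)<0.93$. Hence, for all large $g$ and all $\lambda\ge1-2^{-g}$, raising the error probability from $0.49$ to $0.51$ lowers $T_\infty$.

\section{Stability and Uniform Bounds}

This section proves Theorem~\ref{thm:finite}. The letter $C$ denotes constants that depend only on $d$ and $\eta$ and may change from line to line. For a function $F$ of the state, let $\Delta F$ be its increment in a jump, and put
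\[
DF=\sum_{\text{jumps}}\text{rate}\cdot\Delta F,\qquad |D|F=\sum_{\text{jumps}}\text{rate}\cdot|\Delta F| .
\]
The arrival rate at server $i$ is $\lambda_i=n\lambda\Pb(J=i\mid q)\le d$. The total jump rate is at most $2n$, and $Dm=u-\delta$. We use the following standard fact (see \cite{GZ}).

\begin{lem}\label{lem:compare}
If $F,A,B\ge0$ and $DF\le B-A$, then $\E A\le\E B$ under any stationary law.
\end{lem}
\begin{proof}
The bounded function $\min(F,t)$ has mean drift zero, and its drift is at most $(B-A)\ind{F\le t}$. Hence $\E[A;F\le t]\le\E B$. Let $t\to\infty$.
\end{proof}

\subsection{Decomposition and Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(i)]
The average of $d$ numbers exceeds their minimum by at least $1/d$ times their range. Given the sample, the mean of $q_J$ exceeds the sampled minimum by at most $g$ plus $\eta$ times the range. Hence $\E[q_J\mid q]\le m+g$, and
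\begin{equation}\label{eq:quad}
D\sum_iq_i^2\le-2\delta S+2n\lambda g+n\lambda+n(1-u).
\end{equation}
The empty state can be reached from every state, so Foster's criterion gives a unique stationary law. Balancing the flow between $\{S<s\}$ and $\{S\ge s\}$ gives
\begin{equation}\label{eq:cross}
\Pb(S=s)=\lambda\Pb(S=s-1)+\E[u;S=s],\qquad s\ge0 .
\end{equation}
Summing gives $\E u=\delta$, so the law of $Y$ is given by $\E f(Y)=\E[uf(m)]/\delta$. Iterating \eqref{eq:cross} gives $\Pb(S=s)=\sum_j\delta\lambda^j\Pb(nY=s-j)$, as required.
\end{proof}

The decomposition, and Lemma~\ref{lem:compare} applied to \eqref{eq:quad}, yield
\begin{equation}\label{eq:basic}
\Pb(S=s)\le\delta,\qquad T_n=\frac1{n\delta}+\frac{\E Y}\lambda\le\frac{g+1}\delta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(iii)]
Let $\rho=n/(n+1)$ and $\hE F=\E[\rho^SF]/\E\rho^S$. By \eqref{eq:cross}, $\hE u=1-\lambda\rho\le2/N$. For $H_k=\frac1n\sum_i(k-q_i)^+\in[0,k]$, a direct calculation and \eqref{eq:limited} give
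\begin{align*}
\rho^{-S}D(\rho^SH_k)&=(1-\lambda\rho-u)H_k-\lambda\rho\,\Pb(q_J<k\mid q)+\rho^{-1}(u_{k+1}-u)\\
&\ge u_{k+1}-bu_k-(k+1)u .
\end{align*}
Since $\rho^SH_k$ is bounded, $\hE u_{k+1}\le b\,\hE u_k+2(k+1)/N$. Starting from $u_0=0$, we get $\hE u_k\le Cb^k/N$. Therefore
\[
\hE m\ge\sum_{1\le k\le L}(1-\hE u_k)\ge L-C .
\]
The weight $\rho^S=\rho^G\rho^{nY}$ keeps $G$ and $Y$ independent. It changes the mean of $G$ to $\lambda\rho/(1-\lambda\rho)\le n$. Being decreasing, it does not raise the mean of $Y$. Thus $\hE m\le1+\E Y$, and \eqref{eq:basic} completes the proof.
\end{proof}

\subsection{The Spread of the Queue Lengths}

We turn to the upper bound. By \eqref{eq:basic}, we may assume that $\delta\le\delta_0$, where the constant $\delta_0=\delta_0(d,\eta)\le1/5$ is fixed below. Put $\beta=1/d-\eta$ and $K=4(d+1)$. For $a>0$, define
\[
W_a=\frac1a\ln\Big(\frac1n\sum_ie^{a(q_i-m)}\Big)+\frac1a\ln\Big(\frac1n\sum_ie^{-a(q_i-m)}\Big).
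\]
By Jensen's inequality, both terms are nonnegative and nondecreasing in $a$. Note that $m$ cancels in their sum. Let
\[
w_i^\pm=\frac{e^{\pm aq_i}}{\sum_je^{\pm aq_j}},\qquad w_i=w_i^++w_i^-,\qquad h_i=w_i^+-w_i^- .
\]

\begin{lem}\label{lem:W}
Let $0<a\le\beta/(K(g+1))$. Then $DW_a\le\beta/2$ in every state, and $DW_a\le-\beta/2$ when $W_a\ge2/a$. Moreover,
\begin{equation}\label{eq:jumps}
|\Delta W_a|\le1,\qquad |D|W_a\le K,\qquad \sum_{\rm jumps}{\rm rate}\cdot(\Delta W_a)^2\le\frac{4K}ne^{2aW_{2a}} .
\end{equation}
\end{lem}
\begin{proof}
When $q_i$ changes by $\pm1$,
\[
\Delta W_a=\tfrac1a\ln\big(1+w_i^+(e^{\pm a}-1)\big)+\tfrac1a\ln\big(1+w_i^-(e^{\mp a}-1)\big)\le\pm h_i+aw_i .
\]
The two terms have opposite signs, and each has absolute value at most $\min(1,2w_i)$. Each server jumps at rate at most $d+1$. Also $\sum_iw_i=2$, and $\sum_i(w_i^\pm)^2\le e^{2aW_{2a}}/n$ because $\sum_je^{\pm a(q_j-m)}\ge n$. These facts give \eqref{eq:jumps}.

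The numbers $h_i$ increase with $q_i$ and sum to zero. So $h_i\le0$ at idle servers, and $-\sum_{q_i>0}h_i\le0$. Hence
\[
DW_a\le n\lambda\,\E[h_J\mid q]+2(d+1)a .
\]
Fix the sample. Let $i$ be a shortest sampled queue and let $R$ be the range of $h$ over the sample. We always have $h_J-h_i\le R$. If $q_J\le q_i+g$, we also have $h_J-h_i\le ag(w_J^++w_i^-)$. Since $h_i\le\frac1d\sum_lh_{I_l}-R/d$, it follows that
\[
\E[h_J\mid q,I_1,\dots,I_d]\le\frac1d\sum_lh_{I_l}-\beta R+ag\sum_lw_{I_l}.
\]
Now average over the sample. The mean of $h_{I_2}$ given $I_1$ is $0$ or $-h_{I_1}/(n-1)$, depending on the sampling rule. As $R\ge|h_{I_1}-h_{I_2}|$, Jensen's inequality shows that the mean of $R$ is at least $\frac1n\sum_i|h_i|$. Thus
\[
DW_a\le-\lambda\beta\sum_i|h_i|+2dag+2(d+1)a\le-\lambda\beta\sum_i|h_i|+\beta/2 .
\]
Finally,
\[
\sum_i|h_i|\ge\sum_i\Big(\sqrt{w_i^+}-\sqrt{w_i^-}\Big)^2=2\big(1-e^{-aW_a/2}\big).
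\]
When $W_a\ge2/a$, this exceeds $5/4\ge1/\lambda$.
\end{proof}

If $\delta$ is much smaller than $1/n$, the system spends most of its time at levels where idleness is negligible. We therefore give more weight to states with $m$ near $L$. Set
\[
\theta=\min\Big\{\frac\beta{24K},\frac{\ln b}2\Big\},\qquad\kappa=\frac{\theta\beta}{16},\qquad\alpha=\frac\theta{g+1},\qquad W=W_\alpha,
\]
\[
\psi=e^{-\kappa|m-L|},\qquad\tE F=\frac{\E[\psi F]}{\E\psi},\qquad\tD F=\frac{D(\psi F)}\psi .
\]
Lemma~\ref{lem:compare}, applied to $\psi F$, holds with $\tD$ and $\tE$ in place of $D$ and $\E$. By \eqref{eq:basic},
\begin{equation}\label{eq:psi}
\E\psi\le\min\{1,Cn\delta\}\le C\delta N .
\end{equation}
A jump multiplies $\psi$ by at most $e^{s\kappa\Delta m}$, where $s=1$ if $m\le L$ and $s=-1$ otherwise. For $F\ge0$, this gives $\Delta(\psi F)/\psi\le\Delta F+(e^{s\kappa\Delta m}-1)(F+\Delta F)$. Using $|\Delta m|=1/n$ and $Dm=u-\delta$, we obtain
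\begin{equation}\label{eq:tilt}
\tD F\le DF+\kappa\Big(u+\delta+\frac2n\Big)F+\frac{2\kappa}n|D|F\le DF+3\kappa F+\kappa|D|F .
\end{equation}

\begin{lem}\label{lem:bad}
We have $\tE[e^{\theta W};W\ge3/\alpha]\le Ce^{5(g+1)}/n$.
\end{lem}
\begin{proof}
First take $F=e^{tW_{2\alpha}}$ with $t=3\theta\le\beta/(8K)$. By \eqref{eq:jumps}, $DF\le F(tDW_{2\alpha}+Kt^2)$ and $|D|F\le2tKF\le F$. So \eqref{eq:tilt} and Lemma~\ref{lem:W} give
\[
\tD F\le tF\,(DW_{2\alpha}+\beta/4)\le-t\beta F/4+t\beta e^{t/\alpha}.
\]
Hence $\tE e^{3\theta W_{2\alpha}}\le4e^{3(g+1)}$.

Next take $F=f(W)$, where $f(x)=e^{\theta y}-1-\theta y$ with $y=(x-2/\alpha)^+$. Then $f\le f'/\theta$, and $f'$ vanishes on $[0,2/\alpha]$. Taylor's formula gives $|\Delta F-f'(W)\Delta W|\le e^{\theta W}(\Delta W)^2$. By \eqref{eq:tilt} and Lemma~\ref{lem:W},
\[
\tD F\le f'(W)\Big(-\frac\beta2+\frac{3\kappa}\theta+\kappa K\Big)+\frac{8K}ne^{\theta W+2\alpha W_{2\alpha}}
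\le-\frac\beta4f'(W)+\frac{8K}ne^{3\theta W_{2\alpha}} .
\]
Thus $\tE f'(W)\le Ce^{3(g+1)}/n$. When $W\ge3/\alpha$, we have $f'(W)\ge\frac\theta2e^{-2(g+1)}e^{\theta W}$, and the lemma follows.
\end{proof}

\subsection{Servers Far Below the Average}

Let $z_i=m-q_i$. The next proposition shows that the tail of $z_i$ decays at least like $b^{-z}$ up to level $L$. The window $g$ enters only through the prefactor.

\begin{proposition}\label{prop:tail}
For every integer $\ell\in[0,L]$,
\[
A_\ell:=\frac1n\sum_i\tE\big[e^{\theta(z_i-\ell)};z_i>\ell\big]\le e^{C(g+1)}b^{-\ell}.
\]
\end{proposition}
\begin{proof}
Let $v_i$ be the fraction of servers $j$ with $q_j\le q_i+g$. By the definition of $W$,
\begin{equation}\label{eq:v}
\max\{u,1/n\}\le v_i\le e^{\alpha(W+g-z_i)}\le e^{1+\alpha(W-z_i)} .
\end{equation}
With probability at least $\frac dn(1-(d-1)v_i)$, one sample equals $i$ and all the others have length above $q_i+g$. In that case the job joins $i$ with probability at least $1-\eta$. So $\lambda_i\ge b-C(v_i+\delta)$.

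Let $F=e^{\omega z_i}$ with $0\le\omega\le\ln b$. Separating the jumps of server $i$ from the others gives $|D|F\le CF$ and
\[
DF/F\le\lambda_i(e^{-\omega}-1)+(e^\omega-1)+\omega(u-\delta)+C/n .
\]
By \eqref{eq:v} and the first inequality in \eqref{eq:tilt}, there is $C_1=C_1(d,\eta)$ such that
\begin{equation}\label{eq:exp}
\tD e^{\omega z_i}\le\big[\Lambda(\omega)+C_1(v_i+\delta)\big]e^{\omega z_i},\qquad\Lambda(\omega)=(1-e^{-\omega})(e^\omega-b).
\end{equation}
Here $\Lambda(\ln b)=0$ and $c_0:=-\Lambda(\theta)/3>0$. We now fix $\delta_0=\min\{1/5,c_0/C_1\}$.

Consider $\phi=\min\{b^{z_i-\ell},e^{\theta(z_i-\ell)}\}$. In each state, $\tD\phi$ is at most the value of $\tD$ on the function that attains the minimum there. So \eqref{eq:exp} gives
\[
\tD\phi\le-c_0e^{\theta(z_i-\ell)}\ind{z_i>\ell}+B_1+B_2,
\]
where
\[
B_1=C_1(v_i+\delta)b^{z_i-\ell}\ind{z_i\le\ell},\qquad B_2=C_1e^{\theta(z_i-\ell)}\ind{z_i>\ell,\ v_i>c_0/C_1}.
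\]
By \eqref{eq:v}, $B_2$ vanishes unless $z_i\le W+C(g+1)$. Hence $B_1+B_2\le e^{C(g+1)}e^{\theta W}$ in every state. We use this bound when $W\ge3/\alpha$.

Suppose instead that $W<3/\alpha$. If $B_2\ne0$, then $z_i\le C(g+1)$, so $B_2\le C_1b^{z_i-\ell}\le e^{C(g+1)}b^{-\ell}$. Also $v_i\le e^{4-\alpha z_i}$. Distinguishing the cases $z_i\le0$ and $j<z_i\le j+1$, we get
\[
B_1\le Cb^{-\ell}+C\sum_{j=0}^{\ell-1}(e^{-\alpha j}+\delta)b^{j-\ell}\ind{z_i>j}.
\]
Apply Lemmas~\ref{lem:compare} and~\ref{lem:bad}, and average over $i$. Since $b^\ell\le n$, the result is
\[
b^\ell A_\ell\le e^{C(g+1)}+C\sum_{j=0}^{\ell-1}(e^{-\alpha j}+\delta)\,b^jA_j .
\]
We have $\sum_{j\ge0}e^{-\alpha j}\le C(g+1)$ and $\delta L\le\delta\log_b(1/\delta)\le C$. The discrete Gronwall inequality now gives $b^\ell A_\ell\le e^{C(g+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii)]
An idle server has $z_i=m$. By \eqref{eq:psi} and Proposition~\ref{prop:tail},
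\[
\E\big[e^{(\theta-\kappa)(Y-L)};Y>L\big]=\frac1\delta\E\big[\psi\,u\,e^{\theta(m-L)};m>L\big]\le\frac{\E\psi}\delta A_{\lfloor L\rfloor}\le e^{C(g+1)} .
\]
Jensen's inequality gives $\E(Y-L)^+\le C(g+1)$. The bound on $T_n$ follows from \eqref{eq:basic}, since $L/\lambda\le L+2\delta L\le L+C$.
\end{proof}

\section{Mean-Field Analysis of the Po2-$(g,\epsilon)$ Scheme}

This section proves Theorem~\ref{thm:mf}. We now write $u_k=1-x_k=\Pb(X<k)$ for $k\in\Z$, and put $c=2\epsilon-1$. Let $\chi$ be the odd function on $\Z$ with $\chi(t)=-c$ for $0<t\le g$ and $\chi(t)=1$ for $t>g$. Then the rates in \eqref{eq:fp} are
\begin{equation}\label{eq:r}
r_k=1+\E\chi(X-k)\in[0,2].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mf}(i)]
The upper bound follows from Theorem~\ref{thm:finite}(ii) and $T_\infty\le\liminf_nT_n$. By \eqref{eq:r}, $p_k\le\delta2^k$, and so $u_k\le\delta2^k$. Summing $1-u_k$ over $1\le k\le\log_2(1/\delta)$ gives the lower bound.
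\end{proof}

From now on $\epsilon$ is fixed, $g\to\infty$ and $\delta\le2^{-g}$. Implied constants may depend on $\epsilon$.

\subsection{Balance Equations and a Parity Inequality}

Let $X'$ be an independent copy of $X$. Define
\[
\F=\{X'-X>g\},\qquad\tau=(1+c)\Pb(\F)-\frac c4,\qquad R_k=\Pb(\F,X'<k)+\Pb(\F,X\ge k).
\]
Put $\Phi_k=\sum_{i<k}(r_i-1)p_i$. Since $\chi$ is odd, $\Phi_k=\E[\chi(X'-X);X<k\le X']$. That is,
\begin{equation}\label{eq:flux}
\Phi_k=(1+c)\Pb(\F,X<k\le X')-cu_kx_k=\tau+c\big(u_k-\tfrac12\big)^2-(1+c)R_k .
\end{equation}
On the other hand, summing \eqref{eq:fp} gives $\lambda\Phi_k=p_k-\delta x_k$ for $k\ge0$, and $\Phi_k=p_k=0$ for $k<0$. Thus
\begin{equation}\label{eq:close}
|\Phi_k-p_k|\le2\delta\qquad(k\in\Z),
\end{equation}
and $\sum_k\Phi_k\le1/\lambda$. By the first expression in \eqref{eq:flux}, the last inequality reads
\begin{equation}\label{eq:sum}
g(1+c)\Pb(\F)+(1+c)\E(X'-X-g)^+-c\,\E(X'-X)^+\le1/\lambda .
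\end{equation}

Let $M$ be a median of $X$, so that $u_M\le1/2\le u_{M+1}$. For $0\le j<g$, let $\pi_j$ be the probability that $Z_j=\lfloor(X-j)/g\rfloor$ is even.

\begin{lem}\label{lem:parity}
If $0\le c\le1$, then
\begin{gather}
\tfrac12p_M+R_M\le\tau+2\delta,\label{eq:median}\\
g\tau+(1-c)\E(X'-X-g)^++c\,\E(X'-X-2g)^++c\sum_{j=0}^{g-1}\big(\pi_j-\tfrac12\big)^2\le\frac1\lambda .\label{eq:parity}
\end{gather}
Consequently, $-2\delta\le\tau\le(1+o(1))/g$, each of the other three terms in \eqref{eq:parity} is $O(1)$, and $p_M+R_M=O(1/g)$.
\end{lem}
\begin{proof}
We have $(u_M-\frac12)^2\le p_M/2$. So \eqref{eq:median} follows from \eqref{eq:flux} and \eqref{eq:close} at $k=M$.

Define $Z_j'$ from $X'$ in the same way as $Z_j$. The $g$ integers $Z_j'-Z_j$ differ from one another by at most one, and their sum is $X'-X$. Hence $\sum_j(Z_j'-Z_j-i)^+=(X'-X-ig)^+$ for every integer $i$. For integers $t$ we have the identity
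\[
(1+c)(t-1)^+-ct^+=(1-c)(t-1)^++c(t-2)^+-c\ind{t=1}.
\]
Furthermore, by symmetry,
\[
\Pb(Z_j'-Z_j=1)\le\tfrac12\Pb(Z_j'-Z_j\text{ is odd})=\tfrac14-\big(\pi_j-\tfrac12\big)^2 .
\]
Put $t=Z_j'-Z_j$ in the identity, take expectations and sum over $j$. Substituting the result in \eqref{eq:sum} gives \eqref{eq:parity}. The consequences follow because $g\delta\to0$.
\end{proof}

\subsection{Shape of the Fixed Point}

We now prove Theorem~\ref{thm:mf}(ii). For every $c$ we have $\E(X'-X-2g)^+=O(1)$, by \eqref{eq:sum} if $c<0$ and by Lemma~\ref{lem:parity} otherwise. Since $M$ is a median,
\[
\E(|X-M|-2g)^+\le4\,\E(X'-X-2g)^+=O(1).
\]
So $(X-M)/g$ is uniformly integrable. It suffices to show that each subsequential limit law $\mu$ is a translate of the law of $\zeta$.

{\bf The Case $\epsilon<1/2$}: All terms on the left of \eqref{eq:sum} are nonnegative. Thus $\E|X'-X|=O(1)$, and $\mu$ is a point mass.

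{\bf The Case $\epsilon=1/2$}: By Lemma~\ref{lem:parity}, $\E(X'-X-g)^+=O(1)$. So $\mu$ is supported in an interval of length one. By \eqref{eq:flux} and \eqref{eq:close}, $p_k\le\tau+2\delta\le(1+o(1))/g$ for all $k$. Hence $\mu$ has density at most one, and it must be uniform on that interval.

{\bf The Case $1/2<\epsilon<1$}: Again $\mu$ is supported in some interval $[s,s+1]$. If $k\equiv j\pmod g$, then $Z_j$ takes one value on $\{k-g\le X<k\}$ and the next value on $\{k\le X<k+g\}$. Therefore
\[
\big|u_k-\tfrac12\big|\le\big|\pi_j-\tfrac12\big|+\Pb\big(X\notin[k-g,k+g)\big).
\]
The last probability tends to zero if $(k-M)/g\to t\in(s,s+1)$. By Lemma~\ref{lem:parity}, the average of $|\pi_j-\frac12|$ over $j$ also tends to zero. Averaging over the $g$ integers $k\in[M+sg,M+sg+g)$ gives $\int_s^{s+1}|\mu((-\infty,t])-\frac12|\,dt=0$. So $\mu$ has mass $1/2$ at each of $s$ and $s+1$.

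{\bf The Case $\epsilon=1$}: Here the second term of \eqref{eq:parity} vanishes, and a finer argument is needed. Put $\sigma_k=u_k+x_{k+g}-\frac12$. On $\F$, at least one of the events $\{X<k\}$ and $\{X'\ge k+g\}$ occurs, and the two together imply $\F$. Hence
\[
\Pb(\F,X<k)+\Pb(\F,X'\ge k+g)=\Pb(\F)+u_kx_{k+g}.
\]
Adding \eqref{eq:flux} at $k$ and at $k+g$, and using \eqref{eq:close}, we find that for all $k\in\Z$
\begin{equation}\label{eq:pair}
p_k+p_{k+g}=\tau+\sigma_k^2-2\Pb(\F,X'<k)-2\Pb(\F,X\ge k+g)+O(\delta).
\end{equation}
The rates in \eqref{eq:fp} can be written as
\begin{align}
r_k&=1+2\sigma_k+p_k-2p_{k+g}-2u_{k-g}=1-2\sigma_{k-g}+p_k+2x_{k+g+1},\label{eq:rk}\\
r_{k-1}&=1+2\sigma_k-p_{k-1}-2u_{k-g-1}=1-2\sigma_{k-g}-p_{k-1}+2p_{k-g-1}+2x_{k+g}.\label{eq:rk1}
\end{align}

\begin{lem}\label{lem:flat}
If $\epsilon=1$, then $p^*:=\max_kp_k=O(1/g)$.
\end{lem}
\begin{proof}
Let $p_k=p^*$. The claim is already known if $k=0$ or $k=M$, so assume otherwise. Then $\lambda r_k\le1\le\lambda r_{k-1}$ and $p_{k-1}\ge p^*/2$. Inserting these inequalities in \eqref{eq:rk} and \eqref{eq:rk1} gives
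\[
0\le\sigma_k\le u_{k-g}+\tfrac12p^*+\delta,\qquad-\delta\le\sigma_{k-g}\le x_{k+g}+\tfrac34p^* .
\]
Let $v=\min\{u_{k-g},x_{k+g}\}$. By \eqref{eq:pair} at $k$ and at $k-g$, we have $p^*\le(v+\frac34p^*)^2+O(1/g)$. If $v\le\sqrt{p^*}/8$, the square is at most $\frac{49}{64}p^*$, and the claim follows.

Suppose that $v>\sqrt{p^*}/8$, and let $i$ range over the integers in $[0,1/(16\sqrt{p^*})]$. Then $u_{k-i-g}$ and $x_{k+i+g}$ are both at least $\sqrt{p^*}/16$; in particular $k-i>0$. From \eqref{eq:fp}, $r_{j-1}-r_j\le4p^*$ for all $j$. So $\lambda r_{k-j}\le1+4jp^*$ and $\lambda r_{k-1+j}\ge1-4jp^*$ for $j\ge0$. Since $4i^2p^*\le1/64$, multiplying these bounds shows that $p_{k-i}$ and $p_{k-1+i}$ are both at least $p^*/2$. Now
\[
R_M\ge\sum_ip_{k-i}u_{k-i-g}\quad\text{if }k<M,\qquad R_M\ge\sum_ip_{k-1+i}x_{k+i+g}\quad\text{if }k>M .
\]
In either case $R_M\ge p^*/512$, and Lemma~\ref{lem:parity} gives the claim.
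\end{proof}

For $M-g\le k\le M$, the two probabilities in \eqref{eq:pair} sum to at most $R_M$. By Lemmas~\ref{lem:parity} and~\ref{lem:flat}, it follows that $\sigma_k=O(g^{-1/2})$ on this range. Put
\[
s_k=p_k+p_{k+g},\qquad y_k=p_k-p_{k+g}=\sigma_{k+1}-\sigma_k .
\]
Sums below run over $M-g\le k<M$. By \eqref{eq:fp}, $p_{k+1}-p_k=(r_k-1)p_k+O(\delta)$ for all $k\in\Z$. So \eqref{eq:rk} gives
\[
y_{k+1}-y_k=2\sigma_ks_k-2\big(p_ku_{k-g}+p_{k+g}x_{k+2g+1}\big)+O(g^{-2}).
\]
The terms in parentheses sum to at most $R_M=O(1/g)$. Multiply by $\sigma_{k+1}=\sigma_k+O(1/g)$ and sum by parts. This yields
\[
2\sum\sigma_k^2s_k=\sigma_My_M-\sigma_{M-g}y_{M-g}-\sum y_k^2+O(g^{-3/2})\le O(g^{-3/2}).
\]
By \eqref{eq:pair}, we then have $\sum s_k^2\le\sum(\tau+\sigma_k^2+O(\delta))s_k\le(1+o(1))/g$. On the other hand, $\sum s_k=1-\sigma_{M-g}-\sigma_M=1-o(1)$. Hence $\sum(s_k-1/g)^2=o(1/g)$, and the Cauchy--Schwarz inequality gives $\sum|s_k-1/g|\to0$.

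The partial sums of $y_k$ are differences of values of $\sigma$, so they tend to zero uniformly. Therefore, for each $t\in[0,1]$, the sums of $p_k$ and of $p_{k+g}$ over $M-g\le k<M-g+tg$ both tend to $t/2$. Thus $\mu$ is uniform on $[-1,1]$. This proves Theorem~\ref{thm:mf}(ii). \qed

\subsection{Exact Cost of Errors in Heavy Traffic}

To prove Theorem~\ref{thm:mf}(iii), it remains to locate the left edge of the distribution. We may work along a subsequence on which $(X-M)/g$ converges in law. Let $s\le0$ be the left endpoint of the support of the limit. For each $t>0$, the probability that $(X-M)/g$ lies in $[s-t,\min(s+t,0)]$ is bounded away from zero for large $g$. Letting $t\to0$ slowly, we find integers $k_g\le M$ such that
\[
p_{k_g}\ge g^{-2},\qquad (X-k_g)/g\to\zeta\ \text{ in law.}
\]
Uniform integrability gives $\E X=k_g+g\E\zeta+o(g)$ and $\E(k_g-X)^+=o(g)$. Since $p_k\le\delta2^k$, we also have $k_g\ge g-2\log_2g$. By \eqref{eq:fp},
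\begin{equation}\label{eq:position}
k_g\log_2(2\lambda)=\log_2\frac1\delta+\sum_{k=0}^{k_g-1}\log_2\frac2{r_k}+O(\ln g).
\end{equation}

The rates in this sum are bounded away from zero. Indeed, \eqref{eq:r} gives $r_k\ge(1-c^+)x_k\ge(1-c^+)/2$ if $c<1$, and $r_k\ge2x_{k_g+g}\to1$ if $c=1$. Also $2-r_k\le2\Pb(X\le k+g)$. So the terms with $k<k_g-g$ contribute $O(\E(k_g-X)^+)=o(g)$.

For the other terms, suppose that $(k+g-k_g)/g\to t\in(0,1)$. Then $x_{k-g}$, $x_k$ and $x_{k+1}$ tend to one, so $r_k/2\to1-\epsilon\Pb(\zeta\le t)$. By bounded convergence, the sum in \eqref{eq:position} equals
\[
-g\int_0^1\log_2\big(1-\epsilon\Pb(\zeta\le t)\big)\,dt+o(g).
\]
Both $\lambda$ and $\log_2(2\lambda)$ are $1-O(\delta)$, and $\delta(g+\log_2(1/\delta))=O(1)$. We conclude that $T_\infty=\log_2(1/\delta)+(\gamma(\epsilon)+o(1))g$, where
\[
\gamma(\epsilon)=\E\zeta-\int_0^1\log_2\big(1-\epsilon\Pb(\zeta\le t)\big)\,dt .
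\]
In the four cases, $\E\zeta$ equals $0,\frac12,\frac12,1$, and $\epsilon\Pb(\zeta\le t)$ equals $\epsilon,\frac t2,\frac\epsilon2,\frac t2$. Since $-\int_0^1\log_2(1-t/2)\,dt=1/\ln2-1$, we obtain the values in the table. \qed

\section{Conclusion and Future Directions}

Comparison errors confined to a window of size $g$ add $O(g+1)$ to the mean response time of the Po$d$ scheme, at every system size and every load. Errors outside the window can change the base of the logarithm. For two choices in the mean-field limit, we computed the additive cost to first order in $g$ and found that it is not monotone in the error probability.

Several questions remain. We have derived the coefficient $\gamma(\epsilon)$ only for $d=2$ and after letting $n\to\infty$. We expect the same coefficient for finite $n$ when $g\to\infty$ with $g\le\log_2N$. The jumps of $\gamma$ suggest transition windows around $\epsilon=1/2$ and $\epsilon=1$ that shrink as $g$ grows, and their widths are not determined here. Finally, the constant in Theorem~\ref{thm:finite} diverges as $\eta\to1/d$, so this boundary case needs a different argument.

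\end{document}
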